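# Sharp remainder and gradient correction for the ground state energy of heavy molecules in a strong magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state energy of a molecule with total nuclear charge $Z$ in a constant magnetic field $B$, where $Z^{4/3}\le B\le Z^3$. We prove the Thomas–Fermi–Scott asymptotics with remainder $O(Z^{4/3}B^{1/3}+Z^{3/5}B^{4/5})$ for any number of electrons $N\asymp Z$. This precision was known only for atoms. For asymptotically neutral atoms and molecules with $Z^{11/7}\ll B\ll Z^3$ we also find the next term. It is the gradient correction predicted by Tomishima and Shinjo, and it shows that the remainder is optimal in this range.

## 1. Introduction

### 1.1. Framework

Let $H_B=((-i\nabla-A)\cdot\boldsymbol\sigma)^2$ be the Pauli operator on $L^2(\mathbb R^3,\mathbb C^2)$ with $\nabla\times A=(0,0,B)$. We are interested in the bottom $E_N$ of the spectrum of
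$$\mathbf H_N=\sum_{j}\bigl(H_{B,x_j}-V(x_j)\bigr)+\sum_{j<k}|x_j-x_k|^{-1},\qquad V(x)=\sum_{m=1}^M\frac{Z_m}{|x-\mathsf y_m|},$$
on $\bigwedge^N L^2(\mathbb R^3,\mathbb C^2)$. We fix $M$ and $\epsilon_0>0$, put $Z=\sum Z_m$, and assume throughout that
$$Z_m\ge\epsilon_0Z,\qquad \epsilon_0Z\le N\le Z/\epsilon_0,\qquad Z^{4/3}\le B\le Z^3. \tag{1.1}$$
Let $a$ be the minimal distance between the nuclei ($a=\infty$ if $M=1$), and let $d(x)=\min_m|x-\mathsf y_m|$. Set
$$\bar r=Z^{1/5}B^{-2/5},\qquad Q=Z^{3/5}B^{4/5}=B^2\bar r^3,\qquad R=Z^{4/3}B^{1/3},\qquad \mathsf{Scott}=\tfrac14\sum_m Z_m^2.$$
Note that $R\le Q$ exactly when $B\ge Z^{11/7}$.

We write $t_\pm=\max(\pm t,0)$, $\mathbb B_r=\{|x|<r\}$ and $\|f\|_{\mathsf D}^2=\iint \overline{f(x)}f(y)|x-y|^{-1}dx\,dy$. A *density matrix* is an operator $0\le\gamma\le1$, and $\rho_\gamma$ is its density. Constants $C,c>0$ depend only on $M$, $\epsilon_0$ and the bounds assumed in the statement at hand.

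### 1.2. Magnetic Thomas–Fermi theory

The pressure of the electron gas is
$$P_B(w)=\frac{B}{3\pi^2}\Bigl(w_+^{3/2}+2\sum_{j\ge1}(w-2jB)_+^{3/2}\Bigr).$$
Let $\tau_B$ be its Legendre transform. Let $\mathcal E^{\rm TF}(n)$ be the minimum of $\int\tau_B(\rho)-\int V\rho+\frac12\|\rho\|_{\mathsf D}^2$ over $\rho\ge0$ with $\int\rho\le n$, and put $\mathcal E^{\rm TF}=\mathcal E^{\rm TF}(N)$.

By [LSY2, Section IV], for $n\le Z$ the minimizer $\rho_n$ is unique, has mass $n$, and satisfies
$$\rho_n=P_B'(W_n),\qquad W_n=V-\rho_n*|x|^{-1}+\nu_n,\qquad \mathcal E^{\rm TF}(n)=-\int P_B(W_n)-\tfrac12\|\rho_n\|_{\mathsf D}^2+\nu_nn. \tag{1.2}$$
The function $\mathcal E^{\rm TF}(n)$ is convex and is constant for $n\ge Z$. Its derivative $\nu_n\le0$ is continuous, and $\nu_Z=0$.

The same facts hold when only the first term of $P_B$ is kept. After rescaling, the neutral potential of that theory is the unique solution of
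$$\Delta w=\frac2\pi w_+^{1/2}-4\pi\sum_m z_m\delta_{Y_m},\qquad w\to0\ \text{ at infinity}, \tag{1.3}$$
where $\sum z_m=1$. It is non-negative, and $\Omega=\{w>0\}$ is bounded. The corresponding density is $\varrho=w^{1/2}/(2\pi^2)$.

### 1.3. Main results and plan of the paper

**Theorem 1.1.** *There are constants $C_0$ and $C$ such that, if (1.1) holds and $a\ge\min(\epsilon_0\bar r,\,C_0Z/B)$, then*
$$\bigl|E_N-\mathcal E^{\rm TF}-\mathsf{Scott}\bigr|\le C\bigl(Z^{4/3}B^{1/3}+Z^{3/5}B^{4/5}\bigr).$$

**Theorem 1.2.** *Consider a sequence of systems satisfying (1.1), with*
$$BZ^{-11/7}\to\infty,\qquad BZ^{-3}\to0,\qquad (Z-N)_+/Z\to0,\qquad Z_m/Z\to z_m,\qquad \mathsf y_m/\bar r\to Y_m,$$
*where the points $Y_m$ are distinct. Then*
$$E_N=\mathcal E^{\rm TF}+\mathsf{Scott}-\bigl(\varkappa+o(1)\bigr)Z^{3/5}B^{4/5},$$
*where*
$$\varkappa=\frac13\int_\Omega|\partial_3\sqrt\varrho|^2dx=\frac1{96\pi^2}\int_\Omega\frac{(\partial_3w)^2}{w^{3/2}}\,dx\in(0,\infty).$$
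*For an atom, $\varkappa=|\Omega|/(72\pi^3)$.*

**Remark 1.3.** (i) For $M=1$, Theorem 1.1 is due to Ivrii [I]. For $M\ge2$ his upper estimate has extra logarithmic factors and extra terms, among them $(Z-N)_+^{1/2}Z^{1/2}B^{2/3}$ [I, Theorems 26.6.10 and 26.6.15]. When $Z-N\asymp Z$, this term exceeds $Q$ by the factor $(Z^3/B)^{2/15}$, and it hides the Scott term for $B\ge Z^{3/2}$. Theorem 1.1 removes all these losses and detects the Scott term for $B\ll Z^{7/4}$.

(ii) Theorem 1.2 is new even for atoms.

(iii) Two cases are not settled here. For $B\le Z^{16/13}$ the extra terms in [I] are already $O(Z^{5/3}+R)$, but the window $Z^{16/13}<B<Z^{4/3}$ is covered neither there nor here. Also, we do not find the term of order $Q$ when $Z-N\asymp Z$.

The losses in [I] come from the density of the spectral projector near the boundary of $\operatorname{supp}\rho_N$, where the potential may have critical points. We use a different trial state, assembled from local models, and Section 2 reduces the problem to local estimates.

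Section 3 treats the zone near the nuclei. Section 4 treats the zone with few Landau levels. There the trial state carries exactly the right charge on each short segment of a field line, so its Coulomb error does not depend on the shape of the boundary. Section 5 bounds the remaining energy error by a Bochner inequality. Sections 6 and 7 prove the two theorems.

## 2. Reduction to local problems

### 2.1. Known results

We use the following published results.

**(A)** The magnetic Lieb–Thirring inequality [LSY2]:
$$\operatorname{Tr}(H_B-U)_-\le C\int\bigl(BU_+^{3/2}+U_+^{5/2}\bigr). \tag{2.1}$$

**(B)** Put $\mathcal E(\gamma)=\operatorname{Tr}(H_B-V)\gamma+\frac12\|\rho_\gamma\|_{\mathsf D}^2$. Lieb's variational principle [L] gives $E_N\le\mathcal E(\gamma)$ if $\operatorname{Tr}\gamma=N$. The same holds if $\operatorname{Tr}\gamma<N$, since the missing charge can be placed far away with almost zero energy.

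**(C)** Let $\|\Psi\|=1$ and $\langle\Psi,\mathbf H_N\Psi\rangle\le0$, and let $\gamma_\Psi$ be the one-particle density matrix. Then
$$\langle\Psi,\mathbf H_N\Psi\rangle\ge\mathcal E(\gamma_\Psi)-CZ^{17/15}B^{2/5}. \tag{2.2}$$
This is the Lieb–Oxford inequality [LO] combined with the bound for $\int\rho_\Psi^{4/3}$ in [LSY2] and [I, (26.A.17)–(26.A.19)]. The error equals $CQ(BZ^{-4/3})^{-2/5}$.

**(D)** Let $Z^{4/3}\le B\le Z^2$. By [I, Proposition 26.6.1 and Theorem 26.6.6],
$$|E_Z-\mathcal E^{\rm TF}-Z^2/4|\le C(R+Q)\qquad\text{for a neutral atom}, \tag{2.3}$$
$$E_N\ge\mathcal E^{\rm TF}+\mathsf{Scott}-C(R+Q+Z^{3/2}a^{-1/2})\qquad\text{if }a\ge Z^{-1}. \tag{2.4}$$
We use (2.3) only to evaluate the contribution of the inner cores, and (2.4) only when $B\asymp Z^{4/3}$.

### 2.2. Properties of the Thomas–Fermi potential

Comparing sums with integrals, we get for $|w|,|w'|\le\zeta^2$
$$P_B'(w)\le C(\zeta^3+B\zeta),\qquad |P_B'(w)-P_B'(w')|\le C\bigl(\zeta|w-w'|+B|w-w'|^{1/2}\bigr). \tag{2.5}$$

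**Proposition 2.1.** *Let $\epsilon_0Z/2\le n\le Z$, $W=W_n$ and $u=W-V$.*

(i) *We have $|u|\le CZ/\bar r$. If $d(x)\le C\bar r$, then $u(x+d(x)\,\cdot)$ is $O(Z/\bar r)$ in $C^{5/2}(\mathbb B_{1/2})$.*

(ii) *If $W(x)>0$ and $r<d(x)$, then $\max_{|x'-x|=r}W(x')\ge cB^2r^4$. In particular, $W\le0$ for $d\ge C\bar r$.*

*Proof.* (i) Since $W\le Z/d$, we have $\rho_n\le C(BZ^{1/2}d^{-1/2}+Z^{3/2}d^{-3/2})$. Splitting the convolution at distance $\bar r$ gives $\rho_n*|x|^{-1}\le CZ/\bar r$. The density has mass at least $cZ$ and is supported in $\{d\le Z/|\nu_n|\}$, which forces $|\nu_n|\le CZ/\bar r$. Finally, $d^2|\Delta u|\le CZ/\bar r$ for $d\le C\bar r$. The interior gradient estimate, (2.5) and the Schauder estimate give the claim.

(ii) We have $\Delta W\ge\frac{2B}\pi W_+^{1/2}$ away from the nuclei, and $(B/10\pi)^2|x'-x|^4$ solves the corresponding equation. The comparison principle gives the first claim. The second follows from $W\le Z/d$. ∎

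### 2.3. Lower and upper estimates: general scheme

Put
$$X_n(\gamma)=\operatorname{Tr}(H_B-W_n)\gamma+\int P_B(W_n)+\tfrac12\|\rho_\gamma-\rho_n\|_{\mathsf D}^2.$$
By (1.2),
$$\mathcal E(\gamma)=\mathcal E^{\rm TF}(n)+X_n(\gamma)+\nu_n(\operatorname{Tr}\gamma-n). \tag{2.6}$$
With $n=\min(N,Z)$, inequality (2.2) becomes
$$\langle\Psi,\mathbf H_N\Psi\rangle\ge\mathcal E^{\rm TF}+X_n(\gamma_\Psi)-CQ(BZ^{-4/3})^{-2/5}. \tag{2.7}$$

**Proposition 2.2.** *Let $n_0<\min(N,Z)$. Suppose that for every $n\in[n_0,Z]$ there is a density matrix $\gamma_n$, with density supported in $\{d\le C\bar r\}$, such that $X_n(\gamma_n)\le X$ and $\|\rho_{\gamma_n}-\rho_n\|_{\mathsf D}\le c\bar r^{-1/2}(N-n_0)$. Then $E_N\le\mathcal E^{\rm TF}+X$.*

*Proof.* Testing against a cut-off gives $|\operatorname{Tr}\gamma_n-n|\le N-n_0$. In particular $\operatorname{Tr}\gamma_{n_0}\le N$. By (2.6) and the convexity of $\mathcal E^{\rm TF}(\cdot)$,
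$$\mathcal E(\gamma_n)\le\mathcal E^{\rm TF}+X+\nu_n(\operatorname{Tr}\gamma_n-N).$$
If $\operatorname{Tr}\gamma_Z\le N$, take $n=Z$. Otherwise there are arbitrarily close $n_\pm$ with $\operatorname{Tr}\gamma_{n_-}\le N<\operatorname{Tr}\gamma_{n_+}$. The convex combination of these two states with trace $N$ has $\mathcal E\le\mathcal E^{\rm TF}+X+CZ|\nu_{n_+}-\nu_{n_-}|$. Now use the continuity of $\nu_n$. ∎

### 2.4. Localization

For a real cut-off $\psi$, put $T_\psi(U)=\operatorname{Tr}[\psi(H_B-U)\psi]_-$. This is a convex function of $U$. Given $\omega\ge0$ and a density matrix $\gamma$, define three errors:
$$e^-=T_\psi(U+\omega)-\int\psi^2P_B(U),\qquad e^+=\operatorname{Tr}\psi(H_B-U)\psi\gamma+\int\psi^2P_B(U),$$
$$e^{\mathsf D}=\bigl\|\psi^2(\rho_\gamma-P_B'(U))\bigr\|_{\mathsf D}.$$
When we state bounds for $e^+$ and $e^{\mathsf D}$, we mean that one $\gamma$ satisfies both.

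Let $\sum\psi_\alpha^2=1$, $\omega=\sum|\nabla\psi_\alpha|^2$ and $U=W_n$. The IMS formula $H_B=\sum\psi_\alpha(H_B-\omega)\psi_\alpha$ gives, for every $\gamma$,
$$X_n(\gamma)\ge-\sum e^-_\alpha+\tfrac12\|\rho_\gamma-\rho_n\|_{\mathsf D}^2. \tag{2.8}$$
The density matrix $\gamma=\sum\psi_\alpha\gamma_\alpha\psi_\alpha$ satisfies
$$\|\rho_\gamma-\rho_n\|_{\mathsf D}\le\sum e^{\mathsf D}_\alpha,\qquad X_n(\gamma)\le\sum e_\alpha^++\tfrac12\Bigl(\sum e_\alpha^{\mathsf D}\Bigr)^2. \tag{2.9}$$

Rescale lengths by $\ell$ and energies by $\zeta^2$. Then $H_B$ becomes $H=h^2H_{\beta/h^2}$ and $P_B$ becomes $h^{-3}P_\beta$, where
$$h=(\zeta\ell)^{-1},\qquad\beta=B\zeta^{-2}.$$
To return to the original units, multiply $e^\pm$ by $\zeta^2$ and $e^{\mathsf D}$ by $\ell^{-1/2}$.

In Sections 3–5 we use rescaled units. We assume that $h\le1$, that $\psi$ is bounded in $C^4$, and that $0\le\omega\le Ch^2$. For $h\ge c$, Propositions 3.1 and 4.3 follow from (2.1) with $\gamma=0$. In their proofs we therefore take $h$ small.

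## 3. Applying semiclassical methods: the non-degenerate zone

**Proposition 3.1.** *Let $\beta\le C$. Let $v=v_0+v_1$ in $\mathbb B_1$, with*
$$\|v_0\|_{C^4}\le C,\qquad\|v_1\|_{C^{5/2}}\le\kappa\le C,\qquad|\nabla v(0)|\ge1/C.$$
*If $\psi$ is supported in a sufficiently small ball $\mathbb B_c$, then the errors for the potential $v$ satisfy*
$$e^\pm\le C(h^{-1}+\kappa h^{-4/3}),\qquad e^{\mathsf D}\le Ch^{-13/6}.$$

*Proof. Step 1. A monotone model.* Mollify $v_1$ at the scale $\varepsilon=h^{2/3}$, using a kernel whose first and second moments vanish. The result differs from $v_1$ by $O(\kappa h^{5/3})$ and has $C^4$ norm $O(\kappa\varepsilon^{-3/2})$. Adding a constant, we obtain $\tilde v$ with
$$v+\omega\le\tilde v\le v+C(h^2+\kappa h^{5/3}). \tag{3.1}$$
Write $\nabla\tilde v(0)=se$ with $|e|=1$ and $s>0$. Cutting off $\tilde v-\tilde v(0)-s\tanh(e\cdot x)$ near the origin, we get
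$$U=\tilde v(0)+s\tanh(e\cdot x)+\phi.$$
Here $\phi$ is supported in $\mathbb B_{1/2}$, $\|\nabla\phi\|_\infty$ is small, and $U=\tilde v$ on $\mathbb B_c$.

Take $\gamma=\mathbf 1(H-U<0)$. Since $(H+1)\gamma$ is bounded, $\rho_\gamma\le Ch^{-3}$. We have $\psi(H-v-\omega)\psi\ge-\psi(H-U)_-\psi$ and
$$\operatorname{Tr}\psi(H-v)\psi\gamma=-\operatorname{Tr}\psi(H-U)_-\psi+\int\bigl(h^2|\nabla\psi|^2+\psi^2(U-v)\bigr)\rho_\gamma.$$
By (3.1) and (2.5), it is enough to prove
$$\Bigl|\operatorname{Tr}\psi(H-U)_-\psi-h^{-3}\!\int\psi^2P_\beta(U)\Bigr|\le C(h^{-1}+\kappa h^{-4/3}), \tag{3.2}$$
$$\bigl\|\psi^2(\rho_\gamma-h^{-3}P_\beta'(U))\bigr\|_{\mathsf D}\le Ch^{-13/6}. \tag{3.3}$$

*Step 2. Freezing the potential.* Let $u$ be a complex potential with $|u|+|\nabla u|\le C$ and $\operatorname{Im}u\ge y>0$. Put
$$\mathcal G=(H-u)^{-1},\qquad\mathcal G_x=(H-u(x))^{-1},\qquad g[u](x)=\operatorname{tr}(\mathcal G-\mathcal G_x)(x,x),$$
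where $\operatorname{tr}$ is the spin trace. With $t=\operatorname{Im}u(x)$, we claim that
$$|g[u](x)|\le Ch^{-1}t^{-3}\bigl(\|\nabla^2u\|_\infty+y^{-1}\bigr),\qquad\operatorname{Im}\operatorname{tr}\mathcal G_x(x,x)\le Ch^{-3}t^{-1/2}. \tag{3.4}$$

With $b=u-u(x)$, we have $\mathcal G-\mathcal G_x=\mathcal G_xb\,\mathcal G_x+\mathcal G_xb\,\mathcal G\,b\,\mathcal G_x$. The function $\operatorname{tr}\mathcal G_x(x,x')\mathcal G_x(x',x)$ is even in $x'-x$, so the linear part of $b$ drops out of the first term. Since $\|\mathcal G\|\le1/y$,
$$|g[u](x)|\le C\bigl(\|\nabla^2u\|_\infty+y^{-1}\bigr)\mu,\qquad\mu=\int|x'-x|^2|\mathcal G_x(x',x)|^2dx'.$$

Let $\pi_i$ be the kinetic momenta, so that $[x_i,\mathcal G_x]=-2ih\,\mathcal G_x\pi_i\mathcal G_x$. The operators $\pi_1\pm i\pi_2$ move between adjacent Landau levels, with squared norm $O((j+1)\beta)$ on the $j$-th level. With $a_j(\xi)=|\xi^2+2j\beta-u(x)|^{-2}$, this gives
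$$\mu\le Ch^{-1}\beta\sum_{j\ge0}\int\bigl(\xi^2a_j^2+(j+1)\beta\,a_ja_{j+1}\bigr)d\xi.$$
The terms with $j\beta\ge C$ contribute $O(h^{-1})$. For the others,
$$\int\xi^2a_j^2\,d\xi\le Ct^{-3},\qquad\beta\sum_j\int a_j\,d\xi\le C(t^{-1}+\beta t^{-3/2}),\qquad\min(a_j,a_{j+1})\le C\max(\beta,t)^{-2}.$$
Hence $\mu\le Ch^{-1}t^{-3}$. The middle estimate also gives the second half of (3.4).

*Step 3. Complex translation.* Choose $\Theta\in C_0^\infty(\mathbb B_1)$ such that $\int\Theta p=p(ie)$ for all polynomials $p$ of degree at most 4. For $0\le\theta\le1/4$, put
$$f_\theta(x)=\int\Theta(x')f(x+\theta x')\,dx',\qquad\bar\partial=\partial_\theta-i\,e\cdot\nabla.$$
Then $\bar\partial f_\theta=\int\Theta(x')(x'-ie)\cdot\nabla f(x+\theta x')\,dx'$, and this kernel annihilates cubic polynomials.

Let $U^\theta=\tilde v(0)+s\tanh(e\cdot x+i\theta)+\phi_\theta$. It is bounded in $C^2$. Its imaginary part is non-negative everywhere and at least $c\theta$ in $\mathbb B_1$. The function $\bar\partial U^\theta=\bar\partial\phi_\theta$ is supported in $\mathbb B_1$, and for $k\le2$
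$$|\nabla^k\bar\partial U^\theta|\le C\theta^{-k}\delta(\theta),\qquad\delta(\theta)=\theta^3+\kappa\min(\theta^{3/2},\theta^3\varepsilon^{-3/2}).$$

Put $G(x,\theta,z)=g[U^\theta+z](x)$. The map $g$ is holomorphic and, by magnetic translations, commutes with translations. Therefore $\bar\partial G$ is the derivative of $g[U^\theta+z+\sigma\bar\partial U^\theta]$ at $\sigma=0$.

Let $z=iy$ with $0<y\le1$, and put $t=y+\theta$. For $|\sigma|\le c\theta/\delta(\theta)$, estimate (3.4) applies with Hessian $O(1/\theta)$. Cauchy's inequality then gives, in $\mathbb B_1$,
$$y|G|\le Ch^{-1}t^{-3},\qquad y|\bar\partial G|\le Ch^{-1}t^{-2}\theta^{-2}\delta(\theta).$$
For $f$ supported in $\mathbb B_{1/2}$ we have $\partial_\theta\int f_\theta G=\int(G\,\bar\partial f_\theta+f_\theta\,\bar\partial G)$. From now on write $G(z)=G(\cdot,0,z)$. Integrating in $\theta$, we obtain
$$y\Bigl|\int fG(iy)\Bigr|\le Ch^{-1}\Bigl(\|f\|_1+\int_0^{1/4}\bigl(t^{-3}\|\bar\partial f_\theta\|_1+t^{-2}\theta^{-2}\delta(\theta)\|f\|_1\bigr)d\theta\Bigr). \tag{3.5}$$

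*Step 4. The trace.* Let $\Gamma$ be the polygon through $-T,\ -T+i,\ i,\ 0$, where $T=\sup|U|+1$. By Cauchy's formula, the difference in (3.2) equals $\pi^{-1}\operatorname{Im}\int_\Gamma(-z)\int\psi^2G(z)\,dx\,dz$.

The first two sides are at distance at least 1 from the spectra, so Step 2 gives $G=O(h^{-1})$ there. On the third side use (3.5) with $f=\psi^2$, for which $\|\bar\partial f_\theta\|_1\le C\theta^3$. Integration in $y$ gives the bound
$$Ch^{-1}\Bigl(1+\int_0^{1/4}\theta^{-3}\delta(\theta)\,d\theta\Bigr)\le Ch^{-1}(1+\kappa\varepsilon^{-1/2}).$$
This proves (3.2).

*Step 5. The density.* Put $\lambda=h^{4/7}$. For $y\ge\lambda$, (3.4) gives $y|G(iy)|\le Ch^{-19/7}$. For $y<\lambda$ and real $E$,
$$y\bigl|(E-iy)^{-1}-(E-i\lambda)^{-1}\bigr|\le\lambda\operatorname{Im}(E-i\lambda)^{-1}.$$
Apply this to the spectral measures of $H-U$ and $H-U(x)$ at $x$. Together with (3.4) at $z=i\lambda$, it gives the same bound for all $y\le1$.

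Now let $f=\psi^2f_0$ with $\|\nabla f_0\|_2\le1$, and let $f^\lambda$ be its mollification at the scale $\lambda$. Then $\|f-f^\lambda\|_1\le C\lambda$ and $\|\bar\partial f^\lambda_\theta\|_1\le C\min(1,\theta^3\lambda^{-3})$. Use the pointwise bound for $f-f^\lambda$ and (3.5) for $f^\lambda$. By duality, for $h^2\le y\le1$,
$$y\|\psi^2G(iy)\|_{\mathsf D}\le C\bigl(\lambda h^{-19/7}+h^{-1}\lambda^{-2}+h^{-1}\varepsilon^{-3/2}|\log h|\bigr)\le Ch^{-15/7}. \tag{3.6}$$

Let $y_0=h^2$, and let $\Gamma_0$ be $\Gamma$ stopped at $iy_0$. For $E>-T$ we have Pleijel's formula
$$\mathbf 1(E<0)=\frac1\pi\operatorname{Im}\int_{\Gamma_0}\frac{dz}{E-z}-\frac1\pi\operatorname{Re}\frac{y_0}{E-iy_0}+O\Bigl(\operatorname{Im}\frac{y_0}{E-iy_0}\Bigr).$$
Apply it to the same two spectral measures. By (3.6), the first two terms contribute $O(h^{-15/7}|\log h|)$ to the left side of (3.3). The remainder is bounded pointwise by the non-negative function $Cy_0\operatorname{Im}G(iy_0)+Ch^{-2}$, to which (3.6) applies as well. Since $15/7<13/6$, (3.3) follows. ∎

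## 4. Applying semiclassical methods: few Landau levels

In this section $\beta\ge1/C$.

### 4.1. Reduction to dimension one

Write $x=(x',x_3)$ and $\psi_{x'}=\psi(x',\cdot)$. Label the Landau levels, including spin, by $\iota$. Level $\iota$ has energy $2j\beta$, where $j=j(\iota)$. There is one level with $j=0$, denoted $\iota=0$, and there are two for each $j\ge1$.

For $y\in\mathbb R^2$, let $\Pi_\iota(y)$ project onto the function of level $\iota$ with zero angular momentum about $y$. Let $g_\iota(x'-y)$ be its density. Then $\frac\beta{2\pi h^2}\int\Pi_\iota(y)\,dy$ is the projection $\Pi_\iota$ onto the level. For bounded $j$, the function $g_\iota$ is a radial probability density with second moment $O(h^2/\beta)$.

**Proposition 4.1.** *Let $v$ be bounded in $C^2(\mathbb R^3)$, let $\psi$ be supported in a fixed ball, and put $K_{j,y}=-h^2\partial_3^2+2j\beta-v(y,\cdot)$.*

(i) *If $v\le3\beta/2$ and $K_{0,y}-Ch^2\beta^{-2}\ge-L_y$, with $L_y\ge0$ and $C$ large enough, then*
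$$T_\psi(v)\le\frac\beta{2\pi h^2}\iint g_0(x'-y)\operatorname{Tr}\psi_{x'}L_y\psi_{x'}\,dx'dy.$$

(ii) *Let $\gamma_{\iota,y}$, for $j(\iota)\le C$, be density matrices on $L^2(\mathbb R)$ with densities $O(1/h)$. Then $\gamma=\frac\beta{2\pi h^2}\sum_\iota\int\Pi_\iota(y)\otimes\gamma_{\iota,y}\,dy$ is a density matrix, and*
$$\operatorname{Tr}\psi(H-v)\psi\gamma=\frac\beta{2\pi h^2}\sum_\iota\iint g_\iota(x'-y)\operatorname{Tr}\psi_{x'}K_{j,y}\psi_{x'}\gamma_{\iota,y}\,dx'dy+h^2\!\int|\nabla_{x'}\psi|^2\rho_\gamma+O(h^{-1}).$$

*Proof.* (i) Schur's test gives $\|[\Pi_0,v]\|\le Ch\beta^{-1/2}$, while $H-v\ge\beta/2$ on the range of $1-\Pi_0$. Hence
$$H-v\ge\Pi_0(-h^2\partial_3^2-v-Ch^2\beta^{-2})\Pi_0=\frac\beta{2\pi h^2}\int\Pi_0(y)\otimes(K_{0,y}-Ch^2\beta^{-2})\,dy.$$
Multiply by $\psi$ on both sides and insert the bound for $K_{0,y}$.

(ii) Apply the IMS formula in $x'$. It remains to replace $v(x)$ by $v(y,x_3)$. The linear Taylor term vanishes because $g_\iota$ is even, so the error is $O(\beta h^{-3}\cdot h^2/\beta)$. ∎

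The same Taylor argument, and the bound $|\hat g_\iota(\xi)-1|\le Ch\beta^{-1/2}|\xi|$, give
$$\|g_\iota*\psi^2-\psi^2\|_1\le Ch^2/\beta,\qquad\|\psi^2(g_\iota*f-f)\|_{\mathsf D}\le Ch\beta^{-1/2}\|f\|_\infty, \tag{4.1}$$
where the convolutions are taken in $x'$.

### 4.2. One-dimensional estimates

Let $v$ be bounded in $C^2(\mathbb R)$. Let $\lambda(x)$ be the largest $\lambda\le1$ such that
$$\lambda^2\sup_I|v''|\le\inf_I\bigl(|v|+\lambda|v'|+h^2\lambda^{-2}\bigr),\qquad I=[x-\lambda,x+\lambda]. \tag{4.2}$$
Put
$$m=|v|+\lambda|v'|+h^2\lambda^{-2},\qquad k=m^{1/2}\lambda^{-2}. \tag{4.3}$$
Property (4.2) passes to subintervals, so $\lambda$ is 1-Lipschitz. The functions $m$ and $k$ vary by bounded factors over distances $c\lambda$. Also $\lambda\ge ch^{1/2}$ and $m\le C$.

If $\lambda<1$, equality holds in (4.2), and so $m\le C\lambda^2\sup_I|v''|$. Consequently, in all cases,
$$k\le C(|v|+h)^{-1/2}. \tag{4.4}$$

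**Proposition 4.2.** *Let $K=-h^2\partial^2-v$ and $A>0$. There are an operator $L\ge0$ with $K-Ah^2\ge-L$, and a density matrix $\gamma$ with $\rho_\gamma\le C/h$, having the following properties.*

(i) *For real $\phi$ supported in $[-1,1]$ and bounded in $C^1$, both*
$$\operatorname{Tr}\phi L\phi-\frac2{3\pi h}\int\phi^2v_+^{3/2}\qquad\text{and}\qquad\operatorname{Tr}\phi K\phi\gamma+\frac2{3\pi h}\int\phi^2v_+^{3/2}$$
*are at most $Ch\int_{-2}^2k\,dx$.*

(ii) *We have $\rho_\gamma-v_+^{1/2}/(\pi h)=F'$ with $|F|\le C$. Moreover, for $0<\eta<1$,*
$$\int_{-1}^1|F|\le C\eta^{2/3}+C\eta^{-1}\operatorname{mes}\{|x|<2:\ 0<v<Ch\eta^{-2}\}.$$

*Proof. Step 1. Localization.* Take a partition $\sum\chi_i^2=1$ subordinate to intervals of radius $\lambda(x_i)/200$, with bounded overlap. Rescale the $i$-th interval by $\lambda(x_i)$ and the energy by $m(x_i)$. Then $h$ becomes $h_i=h/(\lambda m^{1/2})$, and
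$$|v(0)|+|v'(0)|+h_i^2=1,\qquad|v''|\le1\ \text{ on }[-1,1].$$
Put $n_i=(\pi h_i)^{-1}\int\chi_i^2v_+^{1/2}$. It suffices to construct $L_i$ and $\gamma_i$, with $\rho_{\gamma_i}\le C/h_i$, such that:

- $K-A'h_i^2\ge-L_i$ on $\operatorname{supp}\chi_i$, for a prescribed constant $A'$;
- the two expressions in (i), with $\phi\chi_i$ in place of $\phi$, are at most $Ch_i$;
- $\int\chi_i^2\rho_{\gamma_i}=n_i$, and the compactly supported primitive $F_i$ of $\chi_i^2(\rho_{\gamma_i}-v_+^{1/2}/\pi h_i)$ satisfies $|F_i|\le C$ and $\int|F_i|\le Ch_i^{2/3}$.

Indeed, take $L=\sum\chi_iL_i\chi_i$ and $\gamma=\sum\chi_i\gamma_i\chi_i$ in the original units. The $i$-th energy error is $O(mh_i)$, and $mh_i$ is comparable to $h\int k$ over the interval. This gives (i).

Intervals with $h_i\le\eta$ produce the first term in (ii). On the others $|v|\le Ch\eta^{-2}$ in the original units, and the bound $|F_i|\le n_i$ produces the second term.

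We now drop the index $i$. It is enough to achieve $0\le\int\chi^2\rho_\gamma-n\le Ch$. We may then multiply $\gamma$ by a constant in $[0,1]$ to get equality. Since $K\ge-C$ on $\operatorname{supp}\chi$, this raises the energy by at most $Ch$.

*Step 2. Intervals without a turning point.* If $h\ge h_0$, take $L=(-h^2\partial^2-C)_-$ and $\gamma=\mathbf 1(-h^2\partial^2<C)$. So let $h$ be small. If $v(0)\le-1/50$, take $L=\gamma=0$.

In the other cases we use the Liouville transformation. Suppose $v_1=\sigma'^2p(\sigma)$ with $\sigma'\asymp1$, and put $\mathcal Uf=\sigma'^{1/2}f\circ\sigma$. Then
$$K=\sigma'\,\mathcal UK_0\,\mathcal U^*\sigma'+r,\qquad K_0=-h^2\partial_s^2-p(s),\qquad r=v_1-v-h^2\sigma'^{1/2}(\sigma'^{-1/2})''. \tag{4.5}$$
If $r\ge A'h^2$, we can take $L=\sigma'\mathcal U(K_0)_-\mathcal U^*\sigma'$. We take $\gamma_t=\mathcal U\,\mathbf 1(K_0<t)\,\mathcal U^*$.

If $v(0)\ge1/50$, let $p=1$, $v_1=v+Ch^2$ and $\gamma=\gamma_0$. Then $A'h^2\le r\le Ch^2$, $L(x,x)=2v_1^{3/2}/(3\pi h)$ and $\rho_\gamma=v_1^{1/2}/(\pi h)$. All the requirements follow from (4.5) and the IMS formula.

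*Step 3. A turning point.* In the remaining case, $v$ has a simple zero nearby, and $|v'|\ge1/2$ on an interval containing this zero and $\operatorname{supp}\chi$. Move the zero to the origin and assume $v'>0$.

Let $\varepsilon=\Lambda h^{2/3}$ with $\Lambda$ large. Using a cut-off at the scale $\varepsilon$, replace $v$ by its linear part on $|x|\le2\varepsilon$. Then add $C\varepsilon^3(x^2+\varepsilon^2)^{-1/2}$. The resulting function $v_1$ satisfies
$$v_1-v\asymp\frac{\varepsilon^3}{|x|+\varepsilon},\qquad|v_1''|\le C,\qquad|v_1'''|\le C/\varepsilon\ \text{ for }|x|\le2\varepsilon,$$
with constants independent of $\Lambda$. Its zero $x_1$ is $O(\varepsilon^2)$.

Write $v_1=(x-x_1)u$, and set
$$u_1(x)=\frac32\int_0^1t^{1/2}u\bigl(x_1+t(x-x_1)\bigr)^{1/2}dt,\qquad\sigma=(x-x_1)u_1^{2/3}.$$
Then $\sigma'=u^{1/2}u_1^{-1/3}$ and $v_1=\sigma'^2\sigma$. Both $u$ and $u_1$ are comparable to 1, have bounded first derivatives, and have second derivatives $O((|x|+\varepsilon)^{-1})$. The same therefore holds for $\sigma'$. For large $\Lambda$, (4.5) holds with $p(s)=s$ and
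$$A'h^2\le r\le Ch^2/(|x|+\varepsilon).$$
We also have
$$\int(v_{1+}^{3/2}-v_+^{3/2})\le Ch^2,\qquad\int(v_{1+}^{1/2}-v_+^{1/2})\le Ch^{5/3}. \tag{4.6}$$

For the Airy operator, $q(s):=(K_0)_-(s,s)$ and $\rho^0:=q'=\mathbf 1(K_0<0)(s,s)$ are given by
$$q(s)=\frac{2s_+^{3/2}}{3\pi h}+\Phi(sh^{-2/3}),\qquad\Phi(T)=\int_{-\infty}^T(T-t)\operatorname{Ai}(-t)^2dt-\frac{2T_+^{3/2}}{3\pi}.$$
The integral equals $\frac13(2T^2\operatorname{Ai}^2+2T\operatorname{Ai}'^2-\operatorname{Ai}\operatorname{Ai}')$, with the Airy functions evaluated at $-T$. Their standard expansions [O] give $|\Phi'|\le C$ and $|\Phi(T)|\le C(1+|T|)^{-3/2}$, with exponential decay as $T\to-\infty$.

The two-sided Laplace transform of $\Phi$ is $(e^{z^3/12}-1)/(2\sqrt\pi z^{5/2})$, so $\int\Phi=0$. Hence, for Lipschitz $f$ with compact support,
$$\int f(s)\Phi(sh^{-2/3})\,ds=O(h). \tag{4.7}$$
With (4.6), this proves the estimate for $L$.

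*Step 4. Matching the charge.* The density of $\gamma_t$ is $\sigma'\rho^0(\sigma+t)$. Put $n(t)=\int\chi^2\rho_{\gamma_t}$. By (4.6), the primitive of $\chi^2(\rho_{\gamma_0}-v_+^{1/2}/\pi h)$ equals $\chi^2\Phi(\sigma h^{-2/3})+O(h^{2/3})$. In particular $n(0)=n+O(h^{2/3})$.

Let $t_1=Ch^{1/3}$ with $C$ large. We know that $|\rho^0(s)-s_+^{1/2}/\pi h|\le Ch^{-2/3}$, that $\rho^0(s)\le Ch$ for $s\le-t_1/2$, and that $0\le v_{1+}^{1/2}-v_+^{1/2}\le Ch^{2/3}$. Therefore, pointwise,
$$\rho_{\gamma_{t_1}}\ge v_+^{1/2}/\pi h,\qquad\rho_{\gamma_{-t_1}}\le v_+^{1/2}/\pi h+Ch.$$
So there is $t\in[-t_1,t_1]$ with $0\le n(t)-n\le Ch$, and then $|n(t)-n(0)|\le Ch^{2/3}$. Since $\rho_{\gamma_t}-\rho_{\gamma_0}$ has constant sign, the required bounds for $F_i$ follow.

Finally, with $\varphi=\phi\chi$, formula (4.5) gives
$$\operatorname{Tr}\varphi K\varphi\gamma_t=\int\varphi^2\sigma'^3\bigl(t\rho^0(\sigma+t)-q(\sigma+t)\bigr)+\int\bigl(h^2\sigma'^{-2}|(\varphi\sigma')'|^2+\varphi^2r\bigr)\rho_{\gamma_t}.$$
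The second integral is $O(h)$, because $\rho_{\gamma_0}\le C(|x|+\varepsilon)^{1/2}/h$ and $|n(t)-n(0)|\le Ch^{2/3}$. By the convexity of $q$, the first is at most
$$-\int\varphi^2\sigma'^3q(\sigma)+C|t|\,|n(t)-n(0)|,$$
and the last term is $O(h)$. Now apply (4.6) and (4.7). ∎

### 4.3. Summary

For a function $v$ of three variables, let $k_j(y,x_3)$ be the function (4.3) for $v(y,\cdot)-2j\beta$.

**Proposition 4.3.** *Let $v$ be bounded in $C^2(\mathbb B_{10})$ and let $\psi$ be supported in $\mathbb B_1$. Put $J=\sum_j\int_{\mathbb B_3}k_j$, where the sum is over $j$ with $0\le2j\beta\le\sup v_+$.*

(i) *We have $e^+\le C\beta h^{-1}(1+J)$ and $e^{\mathsf D}\le C\beta h^{-2}$.*

(ii) *If $v\le\beta$, then also $e^-\le C\beta h^{-1}(1+J)$.*

(iii) *Suppose that $h\to0$, $\beta\to\infty$ and $\operatorname{mes}\{0<v<\Lambda h\}\to0$ for every $\Lambda$. Then $e^{\mathsf D}=o(\beta h^{-2})$.*

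*Proof.* Cut off $v$ outside $\mathbb B_9$, and insert the operators of Proposition 4.2 into Proposition 4.1. For $e^-$, replace $\omega$ by the constant $Ch^2$. Lines with $|y|>2$ have total weight $O(h^2/\beta)$ and are harmless by (4.4). The bounds for $e^\pm$ follow from (4.1).

By (4.1) and an integration by parts in $x_3$,
$$e^{\mathsf D}\le C\beta h^{-2}\Bigl(\beta^{-1/2}+\sum_\iota\|g_\iota*F_\iota\|_{L^2(\mathbb B_1)}\Bigr),$$
where $F_\iota(y,\cdot)$ is the function of Proposition 4.2(ii). That statement gives the remaining claims. ∎

## 5. Analysis in the boundary strip

We now bound $J$ near the boundary of the molecule. No non-degeneracy is assumed, and $v$ may change sign.

**Proposition 5.1.** *Let $|v|\le C$ and $\Delta v=\alpha v_+^{1/2}$ in $\mathbb B_{11}$, where $\alpha\in[0,C]$ is a constant. Then $\int_{\mathbb B_3}k_0\le C$, uniformly in $h\le1$.*

*Proof. Step 1. A Bochner inequality.* By the Schauder estimates, $v$ is bounded in $C^{5/2}(\mathbb B_{10})$. Put
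$$G=|\nabla v|^2+v_+^{3/2},\qquad f=1+|\nabla^2v|^2G^{-2/3},$$
with $f=1$ where $G=0$. Note that $\nabla^2v=0$ almost everywhere on that set. We claim that
$$\int_{\mathbb B_6}f\le C. \tag{5.1}$$

The right side of the equation is non-decreasing in $v$. Difference quotients therefore give $\Delta|\nabla v|^2\ge2|\nabla^2v|^2$ in the sense of distributions. Also $v_+^{3/2}$ is subharmonic, so $\Delta G\ge2|\nabla^2v|^2$.

A traceless symmetric $3\times3$ matrix has operator norm at most $\sqrt{2/3}$ times its Hilbert–Schmidt norm. Hence
$$|\nabla G|\le2G^{1/2}\bigl(\sqrt{2/3}\,|\nabla^2v|+Cv_+^{1/2}\bigr),\qquad\tfrac23|\nabla G|^2\le G\bigl(\tfrac{17}9|\nabla^2v|^2+Cv_+\bigr).$$
Let $\chi\ge0$ be a cut-off equal to 1 on $\mathbb B_6$, and let $G_\delta=G+\delta$. Testing the inequality for $\Delta G$ against $\chi G_\delta^{-2/3}$, we get
$$2\int\chi|\nabla^2v|^2G_\delta^{-2/3}\le\tfrac23\int\chi|\nabla G|^2G_\delta^{-5/3}+3\int G_\delta^{1/3}\Delta\chi.$$
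Since $17/9<2$ and $v_+\le G^{2/3}$, letting $\delta\to0$ proves (5.1).

*Step 2. A maximal function bound.* Define $\bar\lambda$, $\bar m$, $\bar k$ on $\mathbb B_4$ by (4.2)–(4.3), with balls, $\nabla v$ and $\nabla^2v$ in place of intervals, $v'$ and $v''$. Let $\mathcal M$ be the Hardy–Littlewood maximal function of $f\mathbf 1_{\mathbb B_6}$. We claim that
$$\bar k(x)\le C\mathcal M(x)^{3/4}. \tag{5.2}$$
This is clear if $\bar\lambda(x)=1$.

Otherwise replace $v$ by $\bar\lambda^{-4}v(x+\bar\lambda\,\cdot)$. This preserves the equation and the values of $f$. Put $\Phi(s)=1+\sup_{\mathbb B_s}|\nabla^2v|$ for $1\le s\le2$.

Equality holds in the analogue of (4.2). Therefore $\bar k(x)^2\le C\Phi(1)$, and $|v|+|\nabla v|\le C\Phi(s)$ on $\mathbb B_s$. It follows that
$$\|\nabla^2v\|_{L^2(\mathbb B_s)}\le C\mathcal M(x)^{1/2}\Phi(s)^{2/3},\qquad\|v_+^{1/2}\|_{C^{1/2}(\mathbb B_s)}\le C\Phi(s)^{1/2}.$$
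Apply the interior Schauder estimate to $v$ minus an affine function, and use Poincaré's inequality. For $s<t$ this gives
$$\Phi(s)\le C(t-s)^{-C}\mathcal M(x)^{1/2}\Phi(t)^{2/3}.$$
Iterating along $t_i=2-2^{-i}$ yields $\Phi(1)\le C\mathcal M(x)^{3/2}$, which proves (5.2).

By (5.1) and the weak $L^1$ bound for $\mathcal M$, we obtain $\int_{\mathbb B_4}\bar k\le C$.

*Step 3. From balls to lines.* If $\lambda\ge\bar\lambda$ at a point, then $k_0\le\bar k$ there. If $\lambda<\bar\lambda$, equality holds in (4.2), and $m\lambda^{-2}\le C\bar m\bar\lambda^{-2}$. In both cases
$$k_0\le C\,\bar k\,\bar m^{1/2}\bigl(|v|+h^2\bar\lambda^{-2}\bigr)^{-1/2}.$$
On a ball of radius $c\bar\lambda$, the functions $\bar\lambda$, $\bar m$, $\bar k$ vary by bounded factors. Moreover, either $|v|+h^2\bar\lambda^{-2}\asymp\bar m$ on the ball, or some fixed directional derivative of $v$ is at least $c\bar m/\bar\lambda$ there.

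In either case the mean of $(|v|+h^2\bar\lambda^{-2})^{-1/2}$ over the ball is $O(\bar m^{-1/2})$. Covering $\mathbb B_3$ by such balls with bounded overlap gives $\int_{\mathbb B_3}k_0\le C\int_{\mathbb B_4}\bar k\le C$. ∎

## 6. Ground state energy

If $B\ge cZ^3$, Theorem 1.1 follows from $E_N\le0$, (2.7), (2.1) and Proposition 2.1, because every term is $O(Z^3)$. We therefore assume that $BZ^{-3}$ is small, so that $Z$ is large. Let $W=W_n$ with $\epsilon_0Z/2\le n\le Z$.

### 6.1. Outside the cores

We distinguish the *strong case* $B\ge C_1Z^{4/3}$ from the *intermediate case* $B<C_1Z^{4/3}$. Put $r_*=4Z/B$ in the first and $r_*=c\bar r$ in the second.

Choose $C_0$ and $C_1$ large and then $c$ small. By Proposition 2.1, for $|x-\mathsf y_m|\le2r_*$,
$$W=Z_m|x-\mathsf y_m|^{-1}+u_m. \tag{6.1}$$
The rescaled $C^{5/2}$ norms of $u_m$ on dyadic shells are $O(B)$ and are small compared with $Z/r_*$.

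Our partition of unity has three kinds of pieces.

- *Cores.* Fix a small $\tau_0$ and a smooth $\vartheta$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$, with $\sqrt{1-\vartheta^2}$ smooth. If $B\le\tau_0Z_m^2$ for all $m$, the cores are $\vartheta(|x-\mathsf y_m|/r_m)$, where $r_m=Z_m^{1/3}B^{-2/3}$. Otherwise there is a single core, supported in $\{d\le2C/Z\}$ and equal to 1 on $\{d\le C/Z\}\supset\{d\le r_*\}$.
- *Cells* of radius $c\,d(x)$, covering the rest of $\{d\le C\bar r\}$. Each dyadic range of $d$ contains boundedly many cells.
- One *exterior piece*, on whose support $W\le0$.

On the exterior piece take $\gamma=0$. Then $e^+=e^{\mathsf D}=0$, and $e^-\le CB$ by (2.1).

**Proposition 6.1.** *The sums over the cells with $d\le r\bar r$, where $r\le C$, satisfy*
$$\sum e^+\le C(R+r^{1/2}Q),\qquad\Bigl(\sum e^{\mathsf D}\Bigr)^2\le C(R+r^3Q).$$
*In the strong case, also $\sum e^-\le C(R+r^{1/2}Q)$.*

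*Proof.* Rescale a cell with $\ell=cd$ and $\zeta^2=Z/d$. Then $h\asymp(Zd)^{-1/2}$ and $\beta=Bd/Z$.

If $d\le r_*$, then by (6.1) Proposition 3.1 applies with $\kappa=CBd/Z$. It gives
$$e^\pm\le C\bigl(Z^{3/2}d^{-1/2}+B(Zd)^{2/3}\bigr),\qquad(e^{\mathsf D})^2\le CZ^{13/6}d^{7/6}.$$
These are geometric series over $r_m\lesssim d\lesssim Z/B$. The end values for $e^\pm$ are $O(R)$. The end value for $(e^{\mathsf D})^2$ is $O(Z^{10/3}B^{-7/6})$, which is $O(R)$ because $B\ge Z^{4/3}$.

Let $d\ge r_*$ in the strong case. Then $W\le B$ near the cell, and the rescaled potential solves the equation of Proposition 5.1 with $\alpha\le CBZ^{-1/2}d^{5/2}\le C$. So $J\le C$, and Proposition 4.3 gives
$$e^\pm\le CB(Zd)^{1/2},\qquad(e^{\mathsf D})^2\le CB^2d^3.$$
These sum as claimed.

In the intermediate case only boundedly many cells have $d\ge r_*$. Near each of them either $W\le B$ or $W\ge B/2$. Thus $\int k_0\le C$, by Proposition 5.1 or by (4.4).

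Near a level $v=2j\beta$ with $j\ge1$ we have $\Delta v\ge c$, and the Hessian is Hölder continuous. So locally some $\partial_i^2v\ge c/4$, whence $\operatorname{mes}\{|v-2j\beta|\le t\}\le Ct^{1/2}$. By (4.4), $J\le C\log Z$. This suffices, since $R\asymp Z^{1/9}Q$ in this case. ∎

### 6.2. The inner cores

Suppose first that there is a single core, so that $B\ge cZ^2$. Take $\gamma=0$. By (2.1) and (2.5),
$$e^\pm\le CB,\qquad(e^{\mathsf D})^2\le CB^2Z^{-3}\le CB,\qquad\mathsf{Scott}\le CB. \tag{6.2}$$
Note that $B=Q(BZ^{-3})^{1/5}$.

In the rest of this subsection we treat one nucleus, placed at the origin, and write $Z$ for its charge. Put
$$\tau=B/Z^2\le\tau_0,\qquad r_0=Z^{1/3}B^{-2/3},\qquad\psi=\vartheta(|x|/r_0),\qquad R=Z^2\tau^{1/3}.$$
Call $U=Z/|x|+u$ *admissible* if $u(r\,\cdot)$ is $O(B)$ in $C^{5/2}(\{\frac12<|x|<2\})$ for all $r\le4r_0$. Define
$$\mathcal S(U)=T_\psi(U)-\int\psi^2P_B(U).$$
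The minimum of $e^+$ over $\gamma$ is $-\mathcal S(U)$. Call $\gamma$ *almost optimal* for $U$ if $e^+\le-\mathcal S(U)+CR$.

Both $W$ and $W+\omega$ are admissible, by (6.1) and because $r_0^{-2}\le B$. By (2.5), the core has $e^-=\mathcal S(W+\omega)+O(R)$.

**Proposition 6.2.** *Let $U$ and $U'$ be admissible. Then $|\mathcal S(U)-\mathcal S(U')|\le CR$. If $\gamma$ is almost optimal for $U$, then it is almost optimal for $U'$, and the two values of $e^{\mathsf D}$ differ by $O(R^{1/2})$.*

*Proof.* Let $s_k=2^{-k}r_0$ for $0\le k\le K$, where $s_K\asymp1/Z$. On $\operatorname{supp}\psi$ write $U'-U=\sum u_k$. Here $u_k$ is supported in $\{s_k/2\le|x|\le4s_k\}$ for $k<K$, and $u_K$ is supported in $\mathbb B_{4s_K}$. Put $U_k=U+2^{k+1}u_k$, so that
$$U'=\sum2^{-k-1}U_k+2^{-K-1}U.$$

Let $\mathcal S_r$ denote $\mathcal S$ with the cut-off $\vartheta_r=\vartheta(|x|/r)$. For $\tilde U\in\{U,U_k\}$ and $C/Z\le r\le r_0/2$, we claim that
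$$|\mathcal S(\tilde U)-\mathcal S_r(\tilde U)|\le CZ^{3/2}r^{-1/2}. \tag{6.3}$$
To see this, split $\psi$ into $\vartheta_r$ and cells, and argue as in (2.8)–(2.9). On the cells, Proposition 3.1 applies with $\kappa\le C\tau^{1/3}\le Ch$. The IMS term $\omega=O(r^{-2})$ on the inner piece is handled by convexity and (2.1). Namely, with $t=(Zr)^{-1}$,
$$T_{\vartheta_r}(\tilde U+\omega)-T_{\vartheta_r}(\tilde U)\le t\,T_{\vartheta_r}(\tilde U+\omega/t)\le CtZ^{5/2}r^{1/2}.$$
This proves (6.3).

Now $\mathcal S_r(U_k)=\mathcal S_r(U)$ for $r=s_k/4$ and $k<K$. For $r\asymp1/Z$, both quantities are $O(Z^2)$ by (2.1). Hence, for all $k$,
$$\mathcal S(U_k)\le\mathcal S(U)+C2^{k/2}R.$$
By (2.5),
$$0\le P_B(U+t)-P_B(U)-tP_B'(U)\le C\bigl(Z^{1/2}|x|^{-1/2}t^2+B|t|^{3/2}\bigr) \tag{6.4}$$
for $|t|\le CZ/|x|$. The convexity of $T_\psi$ and $P_B$ now gives
$$\mathcal S(U')\le\mathcal S(U)+C\sum_k2^{-k}\bigl(2^{k/2}R+4^kB^2Z^{1/2}s_k^{5/2}+2^{3k/2}B^{5/2}s_k^3\bigr)\le\mathcal S(U)+CR.$$
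Exchanging $U$ and $U'$ proves the first claim.

The potential $U''=2U-U'$ is admissible. By the first claim and (6.4), $T_\psi(U')+T_\psi(U'')-2T_\psi(U)\le CR$. If $\gamma$ is almost optimal for $U$, then
$$\operatorname{Tr}\psi(H_B-U')\psi\gamma\le2\operatorname{Tr}\psi(H_B-U)\psi\gamma+T_\psi(U'')\le-T_\psi(U')+CR.$$
Finally, (2.5) gives $\|\psi^2(P_B'(U)-P_B'(U'))\|_{\mathsf D}^2\le CB^2Zr_0^4=CRZ/B$. ∎

**Proposition 6.3.** *For admissible $U$ we have $\mathcal S(U)=-Z^2/4+O(R)$. Moreover, there is an almost optimal $\gamma$ with $(e^{\mathsf D})^2\le CR$.*

*Proof.* By Proposition 6.2 we may take $U=Z/|x|$. By scaling, $\mathcal S(Z/|x|)=Z^2s(\tau)$ for some function $s$. We apply (2.3) to two auxiliary atoms with the same value of $\tau$.

*Step 1.* Let $\gamma$ minimize $e^+$ for an admissible $U$, and put $\rho=\psi^2\rho_\gamma$. Its energy is non-positive, so $\int\rho U_1\le T_\psi(U+U_1)$ for every $U_1\ge0$. Taking $U_1=Z/|x-x_0|$ and using (2.1), we get $\rho*|x|^{-1}\le CZ^{3/2}r_0^{1/2}$ everywhere. Hence $\int\rho\le C(Zr_0)^{3/2}$ and
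$$(e^{\mathsf D})^2\le CZ^3r_0^2=CZ\tau^{-4/3}.$$

Consider the neutral atom with $Z'=\lceil\tau^{-7/3}\rceil$ and $B'=\tau Z'^2\asymp Z'^{11/7}$. It is in the strong case. The quantities $R'$, $Q'$ and $Z'\tau^{-4/3}$ are all $O(Z'^2\tau^{1/3})$.

Combine (2.7)–(2.9) with Propositions 2.2, 6.1 and 6.2, using the minimizing $\gamma$ in the core. This shows that the energy of this atom is
$$\mathcal E^{\rm TF}-Z'^2s(\tau)+O(Z'^2\tau^{1/3}).$$
Comparison with (2.3) gives $s(\tau)=-1/4+O(\tau^{1/3})$.

*Step 2.* Now consider the neutral atom with $Z'=\lceil(C_1/\tau)^{3/2}\rceil$ and $B'=\tau Z'^2$. It is again in the strong case, and $Q'\le R'$. Also $Z'\le CZ$, because $B\ge Z^{4/3}$.

Let $\Psi$ have energy within $R'$ of the infimum. By (2.3) and (2.7), $X_{Z'}(\gamma_\Psi)\le Z'^2/4+CR'$. Apply the IMS formula and Proposition 6.1, keeping the core term. We get
$$e^++\tfrac12\|\rho_\Psi-\rho_{Z'}\|_{\mathsf D}^2\le Z'^2/4+CR',$$
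where $e^+$ is computed in the core for $W_{Z'}+\omega$ and $\gamma_\Psi$.

By Step 1, $e^+\ge Z'^2/4-CR'$. So $\gamma_\Psi$ is almost optimal, and $\|\rho_\Psi-\rho_{Z'}\|_{\mathsf D}^2\le CR'$. By Hardy's inequality, multiplication by $\psi^2$ is bounded in the norm $\|\cdot\|_{\mathsf D}$, uniformly in the scale. Proposition 6.2 then shows that $\gamma_\Psi$ has both required properties for $Z'/|x|$.

The dilation from $(Z',B')$ to $(Z,B)$ multiplies energies by $(Z/Z')^2$ and $(e^{\mathsf D})^2$ by $Z/Z'$. So the dilated state is almost optimal for $Z/|x|$, with $(e^{\mathsf D})^2\le CZZ'\tau^{1/3}\le CR$. ∎

### 6.3. Proof of Theorem 1.1

By (6.2) or Proposition 6.3, the cores together satisfy
$$\sum e^\pm\le\pm\mathsf{Scott}+C(R+B),\qquad\Bigl(\sum e^{\mathsf D}\Bigr)^2\le C(R+B). \tag{6.5}$$
Add the estimates of Proposition 6.1. By (2.9), for every $n\in[\epsilon_0Z/2,Z]$ there is $\gamma_n$ with
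$$X_n(\gamma_n)\le\mathsf{Scott}+C(R+Q),\qquad\|\rho_{\gamma_n}-\rho_n\|_{\mathsf D}^2\le C(R+Q).$$
Since $\bar r(R+Q)/Z^2$ is small, Proposition 2.2 gives the upper estimate.

In the strong case the lower estimate follows from (2.7) and (2.8). In the intermediate case it is (2.4), because there $a\ge c\bar r$ and $Z^{3/2}a^{-1/2}\le CQ$. ∎

## 7. The gradient correction

We work under the hypotheses of Theorem 1.2, so that $R+B=o(Q)$. Rescale with $\ell=\bar r$ and $\zeta^2=Z/\bar r$. Then
$$h=(BZ^{-3})^{1/5}\to0,\qquad\beta=(BZ^{-4/3})^{3/5}\to\infty.$$
The value $\beta h^{-1}$ of $e^\pm$ corresponds to $Q$ in the original units. The value $\beta h^{-2}$ of $e^{\mathsf D}$ corresponds to $Q^{1/2}$.

### 7.1. The limiting potential

Let $v$ be the rescaled $W_n$, for any choice of $n\le Z$ with $n/Z\to1$. By Proposition 2.1, these functions are precompact in $C^2_{\rm loc}$ away from the points $Y_m$. Their densities are $O(d^{-3/2})$ and have uniformly bounded supports.

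Every limit solves the strong-field Thomas–Fermi equation with total charge 1, so it equals $w$ by uniqueness. Thus $v\to w$. By elliptic regularity, the convergence is in $C^\infty_{\rm loc}(\Omega\setminus\{Y_m\})$.

Away from the nuclei,
$$\sup_{|x'-x|\le r}w(x')\le C(w(x)+r^4),\qquad|\nabla^kw|\le C_kw^{1-k/4}\ \text{ in }\Omega. \tag{7.1}$$
These estimates are known ([AP]; [I, Proposition 26.5.1]). If $\mu(r)$ denotes the supremum, Harnack's inequality gives $\mu(r)\le Cw(x)+Cr^2\mu(2r)^{1/2}$. The first bound follows by induction over dyadic $r$, and the second by rescaling.

Proposition 2.1(ii) holds for $w$ too. With (7.1), it shows that every small ball centred on $\partial\Omega$ contains a ball of comparable radius lying in $\Omega$. Hence $|\partial\Omega|=0$, and the sets
$$\mathcal Y_r=\{x:\operatorname{dist}(x,\Omega)\le Cr,\ w(x)\le Cr^4\}$$
satisfy $|\mathcal Y_r|\to0$ as $r\to0$.

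Proposition 2.1(ii) also shows that, for fixed $r$, eventually $v\le0$ at distance at least $r$ from $\Omega$. Therefore
$$\operatorname{mes}\{0<v<\Lambda h\}\to0\qquad\text{for every }\Lambda. \tag{7.2}$$

### 7.2. The second term in dimension one

**Proposition 7.1.** *Let $u\ge c>0$ range over a bounded subset of $C^\infty(\mathbb R)$ and be constant outside a fixed interval. Let $K=-h^2\partial^2-u$. Then, uniformly on compact sets,*
$$\mathbf 1(K<0)(x,x)=\frac{u^{1/2}}{\pi h}+O(h),\qquad K_-(x,x)=\frac{2u^{3/2}}{3\pi h}+\frac h{48\pi}\Bigl(\frac{4u''}{u^{1/2}}-\frac{u'^2}{u^{3/2}}\Bigr)+O(h^2).$$

*Proof.* Let $z$ lie on the contour $\Gamma$ of Section 3, with $T=\sup u+1$, and put $p=u+z$. Then $|p|\ge c$, and we take $\operatorname{Im}p^{1/2}\ge0$. We have
$$(K-z)^{-1}(x,x)=-\frac1{h(m_++m_-)},$$
where $\pm hm_\pm'+m_\pm^2+p=0$ and $m_\pm=ip^{1/2}$ near $\pm\infty$.

Solve these equations formally to a high order in $h$. The formal solutions have real part at most $Ch$. Integrating from $\pm\infty$ and using Gronwall's inequality, we see that they approximate $m_\pm$ to any prescribed order. This gives
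$$(K-z)^{-1}(x,x)=\frac i{2h}\Bigl(p^{-1/2}+h^2\bigl(\tfrac18u''p^{-5/2}-\tfrac5{32}u'^2p^{-7/2}\bigr)+O(h^3)\Bigr).$$
Now apply Stone's formula along $\Gamma$. For half-integer $s$,
$$\operatorname{Im}\int_\Gamma ip^{-s}dz=\frac{u^{1-s}}{1-s},\qquad\operatorname{Im}\int_\Gamma(-z)\,ip^{-s}dz=\frac{u^{2-s}}{(1-s)(2-s)},$$
and both formulas follow. ∎

### 7.3. Proof of Theorem 1.2

Fix a small $r>0$. Choose a smooth $\psi$ that equals 1 on $\{d\ge2r,\ w\ge2r^4\}$ and is supported in $\{d\ge r,\ w\ge r^4\}$. By (7.1), we can arrange that $\psi$ and $\sqrt{1-\psi^2}$ have $k$-th derivatives $O(r^{-k})$. We complete $\psi$ to a partition of unity as described below. The symbol $o(1)$ refers to the limit along the sequence with $r$ fixed.

*Near the nuclei* use the cores and cells of Section 6. By (6.5) and Proposition 6.1, in the original units,
$$\sum e^\pm\le\pm\mathsf{Scott}+(Cr^{1/2}+o(1))Q,\qquad\sum e^{\mathsf D}\le(Cr^{3/2}+o(1))Q^{1/2}.$$

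*In the boundary strip*, that is, in the rest of the $2r$-neighbourhood of $\Omega$, use cells of radius $r$. There are $O(|\mathcal Y_r|r^{-3})$ of them. By (7.1), eventually $|v|\le Cr^4$ near each cell.

Rescale lengths by $r$ and energies by $r^4$. Propositions 4.3 and 5.1, together with (7.2), give $e^\pm\le Cr^3Q$ and $e^{\mathsf D}=o(Q^{1/2})$ for each cell. The total energy error is $O(|\mathcal Y_r|Q)$.

*On the exterior piece* eventually $v\le0$. Taking $\gamma=0$, we have $e^+=e^{\mathsf D}=0$ and $e^-=O_r(B)=o(Q)$.

*In the bulk*, extend $v$ from a neighbourhood of $\operatorname{supp}\psi$ to a positive function that equals 1 outside a compact set and is bounded in $C^\infty$. Write the IMS term as $h^2\omega_0$, and cut it off outside this neighbourhood.

Apply Proposition 4.1(i) to $v+h^2\omega_0$, with $L_y=(K_{0,y}-Ch^2\beta^{-2})_-$. Apply Proposition 4.1(ii) to $v$, with $\gamma_{0,y}=\mathbf 1(K_{0,y}<0)$ and all other levels empty. The errors $O_r(h^{-1})$ are $o(\beta h^{-1})$. By Proposition 7.1 and (4.1),
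$$e^\pm\le\Bigl(\mp I_r+C\!\int_{\operatorname{supp}\psi}\!\omega_0w^{1/2}+o(1)\Bigr)Q,\qquad e^{\mathsf D}=o(Q^{1/2}),$$
where
$$I_r=\frac1{96\pi^2}\int\psi^2\Bigl(\frac{4\partial_3^2w}{w^{1/2}}-\frac{(\partial_3w)^2}{w^{3/2}}\Bigr).$$
Integration by parts gives
$$I_r=\frac1{96\pi^2}\int\psi^2\frac{(\partial_3w)^2}{w^{3/2}}-\frac1{24\pi^2}\int\partial_3(\psi^2)\frac{\partial_3w}{w^{1/2}}.$$
By (7.1), the last integral and $\int_{\operatorname{supp}\psi}\omega_0w^{1/2}$ are $O(r^{1/2}+|\mathcal Y_r|)$. The function $(\partial_3w)^2w^{-3/2}$ is bounded near $\partial\Omega$ and is $O(d^{-5/2})$ near the nuclei. Hence $0<\varkappa<\infty$, and $I_r\to\varkappa$ as $r\to0$.

Summing over all the pieces, we obtain
$$\sum e^\pm\le\pm(\mathsf{Scott}-\varkappa Q)+(\epsilon(r)+o(1))Q,\qquad\Bigl(\sum e^{\mathsf D}\Bigr)^2\le(\epsilon(r)+o(1))Q,$$
where $\epsilon(r)\to0$ as $r\to0$.

The lower estimate now follows from (2.7) and (2.8). For the upper estimate, use (2.9) and Proposition 2.2 with $n_0=\min(N,Z)-ChZ$. The bounds are uniform in $n\in[n_0,Z]$, because they hold along every choice with $n/Z\to1$. Letting $r\to0$ proves the asymptotics.

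For an atom, $w$ is radial. Integrate the identity
$$\operatorname{div}(w^{-1/2}\nabla w)=\tfrac2\pi-\tfrac12|\nabla w|^2w^{-3/2}$$
over $\Omega$ minus the nucleus. The boundary terms vanish, by (7.1) and because $w\asymp1/d$ near the nucleus. So $\int_\Omega|\nabla w|^2w^{-3/2}=4|\Omega|/\pi$, and $\varkappa=|\Omega|/(72\pi^3)$. ∎

**Remark 7.2.** The lower estimate (2.8) keeps the Coulomb term. Hence any ground state $\Psi$ satisfies $\|\rho_\Psi-\rho_{\min(N,Z)}\|_{\mathsf D}^2\le C(R+Q)$ in the strong case. Under the hypotheses of Theorem 1.2 this quantity is $o(Q)$.

## Comments

The leading asymptotics for $B\ll Z^3$ are due to Lieb, Solovej and Yngvason [LSY2]. They treat stronger fields in [LSY1]. The Scott term and the remainder estimates are due to Ivrii [I]. His closing comments explain that the sharper estimates announced earlier for strongly ionized molecules had gaps in their proofs. The partition by distance to the nuclei, the mollification of the potential and the use of scaling functions follow his approach.

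The correction $-\frac13\int|\partial_3\sqrt\rho|^2$ was derived formally by Tomishima and Shinjo [TS]. Hainzl [H1] observed that it has order $Z^{3/5}B^{4/5}$, and in [H2] he studied the semiclassics of atoms confined to the lowest Landau band. Theorem 1.2 is a strong-field counterpart of the Schwinger correction proved by Fefferman and Seco [FS]. The exchange energy does not enter at this order.

Several tools are classical. Complex translations go back to Avron and Herbst [AH], and related stationary proofs of trace formulas appear in [ADF]. Transverse coherent states are used in [LSY1, LSY2]. The transformation at a turning point is Langer's; see [O]. The inequality in Step 1 of Proposition 5.1 adapts the Stein–Weiss subharmonicity of powers of a harmonic gradient [SW].
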